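# Prefactor and geometric phase in the steady state of trapped active particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the correlation time $\tau$ of its propulsion is short, a trapped active particle has a steady-state distribution that scales as $e^{-s(X)/\tau}$. We prove the full asymptotic expansion behind this scaling, to all orders in $\tau$. It holds in any dimension and without symmetry, for single-well traps and a broad class of bounded Markov noises, on an open dense part of the accessible region. We find the leading prefactor explicitly. For time-reversible noise it is fixed by the statistics of the free particle, and in $d=1$ it is a closed-form function of the local force. For irreversible noise it also contains a geometric phase, which the free position distribution does not determine.

*Background* — The steady-state distribution (SSD) of a trapped active particle is known exactly in only a few cases. These include the run-and-tumble particle (RTP) in $d=1$ [1], and the RTP [2] and active Brownian particle (ABP) [3] in isotropic harmonic traps.

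Smith [4], extending work with Farago [5], found a general law for short correlation times: $P_{\rm st}(X)\sim e^{-s(X)/\tau}$, with $s$ determined by the rate function of the free particle. He evaluated $s$ in $d=1$ and under rotational symmetry. His coarse-graining argument gives only the leading term of $\ln P_{\rm st}$, so it leaves open an $X$-dependent factor that survives as $\tau\to0$.

Exponents of this type also follow from the large-deviation theory of slow-fast systems [6]. Newby, Keener and Chapman [7] obtained prefactors for finite-state noise by a formal WKB expansion. Rigorous prefactors are known for nondegenerate diffusions, where Day and Mikami treated the SSD [8] and Nectoux recently treated transition times [9]. For Markov-modulated flows there is a rigorous expansion of the averages of fixed smooth observables [10], but it does not resolve exponentially small tails. To our knowledge, no general sharp result has been proved for the tails of an active particle's SSD. We give one here.

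*Model and summary of main results* — The position $x\in\mathbb R^d$ obeys

$$\dot x=F(x)+v\big(\theta(t/\tau)\big)+\sqrt{2\tau D}\,\xi(t),\qquad F=-\nabla U. \tag{1}$$

Here $\xi$ is an independent unit white noise and $D\ge0$. The internal state $\theta$ is a stationary Markov process with law $\pi$ and generator $L$ on $L^2(\pi)$. Angular brackets denote averages over $\pi$. We make two assumptions.

**(U)** $U$ is smooth, its Hessian is bounded below, and its only critical point is a nondegenerate minimum $U(0)=0$. For large $|x|$, $x\cdot\nabla U\ge c(|x|+|\nabla U|)$ with $c>0$.

**(N)** $v$ is bounded and $\langle v\rangle=0$. For each $k\in\mathbb R^d$, the operator $L+k\cdot v$ has an isolated, algebraically simple eigenvalue $\lambda_0(k)$ with positive eigenfunction $l_k$ and positive adjoint eigenfunction $r_k$. The function $\ln l_k$ is bounded, and smooth in $k$ in the sup norm. The Hessian of $\lambda(k)=\lambda_0(k)+D|k|^2$ is positive definite.

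Assumption (N) holds for irreducible finite-state noises whose velocities span $\mathbb R^d$, for chiral and achiral ABPs, for the RTP in $d\le3$, and for the Pearson random walk (PRW); see the Supplemental Material (SM).

We normalize the eigenfunctions by $\langle l_kr_k\rangle=1$ and $\langle l_k\rangle=\langle r_k\rangle$, and define

$$Z(k)=\langle r_k\rangle^2,\qquad \mathcal A(k)=\langle r_k\nabla_kl_k\rangle=-\langle l_k\nabla_k r_k\rangle. \tag{2}$$

$Z$ is a free-particle quantity. For $F=0$ and $x(0)=0$, the Laplace transform of $\mathbb E\,e^{k\cdot x(t)/\tau}$ in $t/\tau$ has a pole at $\lambda(k)$ with residue $Z(k)$. When there is a spectral gap, this means $\mathbb E\,e^{k\cdot x(t)/\tau}\simeq Z(k)e^{t\lambda(k)/\tau}$ at long times. The vector $\mathcal A$ is a Berry connection of the kind found in stochastic pumps [11].

Let $\Phi$ be the Legendre-Fenchel transform of $\lambda$. As in Ref. [4], put $H(x,p)=\lambda(p)+F(x)\cdot p$ and

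$$s(X)=\inf_{x(-\infty)=0,\ x(0)=X}\int_{-\infty}^0\Phi\big(\dot x-F(x)\big)\,dt. \tag{3}$$

Let $\Omega$ be the open set where $s$ is finite and smooth. On $\Omega$ write $p=\nabla s$ and $b=F+\nabla\lambda(p)$. Let $\mathcal O$ be the connected component of the origin in $\{x:-F(x)\in\nabla\lambda(\mathbb R^d)\}$. This is all of space if $D>0$. For a unit-speed ABP or RTP with $D=0$, it is the region around the origin where $|F|<1$.

**Theorem.** *Assume (U) and (N).*

*(a) $\Omega$ contains the origin and almost every point of $\mathcal O$, and it is dense in $\{s<\infty\}$. Each $X\in\Omega$ has a unique optimal path, which stays in $\Omega$ and solves $\dot x=b(x)$.*

*(b) For small $\tau$ there is a unique SSD. There are smooth functions $c_j$ on $\Omega$ such that, for every $n\ge0$ and uniformly on compact subsets of $\Omega$,*

$$P_{\rm st}(X)=\frac{A(X)\,e^{-s(X)/\tau}}{(2\pi\tau)^{d/2}}\Big[1+\sum_{j=1}^n\tau^jc_j(X)+O(\tau^{n+1})\Big], \tag{4}$$

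$$A(X)=\sqrt{Z\big(p(X)\big)\det S_0}\;\exp\Big[\gamma(X)-\frac12\int_{-\infty}^0\nabla\!\cdot\!(F+b)\,dt\Big],\qquad \gamma(X)=\int\mathcal A(p)\cdot dp. \tag{5}$$

*Both integrals run along the optimal path. With $K=\nabla^2U(0)$, the matrix $S_0=\nabla^2s(0)$ is given by $S_0^{-1}=\int_0^\infty e^{-Kt}\nabla^2\lambda(0)e^{-Kt}dt$.*

*For $D>0$, Eq. (4) holds pointwise. For $D=0$, $P_{\rm st}(X)$ denotes the mean density in the ball of radius $\tau^M$ about $X$, for any fixed $M\ge n+2$.*

Suppose that $\theta$ obeys detailed balance, possibly up to an involution $\iota$ of its states that preserves $\pi$ and $v$. Then $r_k=l_k\circ\iota$, and Eq. (2) gives $\mathcal A=0$. In this reversible case the free-particle functions $\lambda$ and $Z$ determine the SSD in any trap obeying (U), up to a factor $1+O(\tau)$.

| Process | $\lambda_0(k)$ | $Z(k)$ |
|---|---|---|
| RTP, $d=1$ | $\sqrt{1+k^2}-1$ | $\frac12[1+(1+k^2)^{-1/2}]$ |
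| RTP, $d=2$ | $\sqrt{1+k^2}-1$ | $(1+k^2)^{-1/2}$ |
| RTP, $d=3$ | $k\coth k-1$ | $k^2/\sinh^2k$ |
| PRW, $d=1$ | $\ln\cosh k$ | $[k\tanh k/(k^2-\lambda_0^2)]^2$ |
| ABP, $d=2$ | top eigenvalue of $\partial_\theta^2+k\cos\theta$ | $\langle\psi\rangle^2/\langle\psi^2\rangle=1-k^2/2+\dots$ |

*Table I. Free-particle data at unit speed. Here $\psi$ is the top eigenfunction, a Mathieu function. All five processes have $\gamma=0$.*

*Theoretical framework* — The generator of $(x,\theta)$ is $\mathcal L=(F+v)\cdot\nabla+\tau D\Delta+\tau^{-1}L$. On $\Omega$ we seek a formal solution of $\mathcal L^\dagger P=0$, as a density relative to $dx\,d\pi$, of the form

$$P=\tau^{-d/2}e^{-s/\tau}\sum_{j\ge0}\tau^ja_j(x,\theta).$$

Using $H(x,\nabla s)=0$ gives the hierarchy

$$[L^\dagger+p\cdot v-\lambda_0(p)]\,a_j=Ta_{j-1}-D\Delta a_{j-2},\qquad T=(F+v+2Dp)\cdot\nabla+\nabla\!\cdot\!(F+Dp), \tag{6}$$

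with $a_{-1}=a_{-2}=0$. Thus $a_0=A_0(x)r_p$, and the equation for $a_1$ is solvable exactly when $\langle l_pTa_0\rangle=0$.

To evaluate this condition, write $F+v+2Dp=b+\tilde v$ with $\tilde v=v-\nabla\lambda_0$. Differentiating the eigenvalue equation for $r_k$ once and twice in $k$, and pairing with $l_k$, gives

$$\langle l\tilde vr\rangle=0,\qquad\langle l\,\tilde v_i\,\partial_jr\rangle+\langle l\,\tilde v_j\,\partial_ir\rangle=\partial_i\partial_j\lambda_0 .$$

Since $\nabla^2s$ is symmetric, $\langle l_p\,\tilde v\cdot\nabla r_p\rangle=\frac12{\rm tr}(\nabla^2\lambda_0\nabla^2s)$. Also $\nabla\!\cdot b=\nabla\!\cdot F+{\rm tr}(\nabla^2\lambda\nabla^2s)$. The solvability condition is therefore

$$b\cdot\nabla A_0+\beta A_0=0,\qquad \beta=\tfrac12\nabla\!\cdot\!(F+b)-\mathcal A(p)\cdot(b\cdot\nabla)p. \tag{7}$$

We integrate Eq. (7) along the optimal path, fix $A_0(0)$ by Gaussian normalization, and average over $\theta$. This gives Eq. (5).

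It remains to show that the formal series describes the true SSD. This is the main difficulty, because for $D=0$ the operator is not elliptic and the probabilities are exponentially small. In the SM we construct a weight $W$ with two properties. It is within a fixed power of $\tau$ of $e^{s/\tau}$ along the optimal paths, and its mean grows at most linearly in time. We also show that trajectories driven by the same noise merge within a time $\tau^{-2}$. Together these facts turn a residual of order $\tau^N$ in the equation into a relative error $\tau^{N-{\rm const}}$ in the SSD, and $N$ is arbitrary.

*Applications* — In $d=1$, $s(X)=\int_0^X\mu(F(x))\,dx$ on $\mathcal O$, where $\mu$ is the inverse function of $-\lambda(k)/k$ [4]. Since $\lambda(k)/k=\int_0^1\lambda'(ak)\,da$, the function $\mu$ is smooth with $\mu'<0$, so $\mathcal O\subset\Omega$.

Differentiating $H=0$ gives $bp'+F'p=0$. Hence $(F'+b')\,dt=d\ln(b/p)$ and $p/b=|\mu'(F)|$. Using $S_0=|\mu'(0)|U''(0)$, we obtain

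$$P_{\rm st}(X)=\sqrt{\frac{U''(0)\,|\mu'(F)|\,Z(\mu(F))}{2\pi\tau}}\;\exp\Big[\int_0^{\mu(F)}\!\mathcal A(k)\,dk-\frac{s(X)}\tau\Big]\,[1+O(\tau)], \tag{8}$$

with $F=F(X)$. Apart from a constant, the prefactor depends only on the local force.

For the RTP with $D=0$, $\mu(u)=2u/(u^2-1)$ and $Z(\mu(u))=1/(1+u^2)$. The prefactor is then proportional to $1/(1-F^2)$, as in the exact solution [1]. For the PRW, Eq. (8) and Table I give the prefactor in elementary functions of $\mu(F)$.

For a harmonic trap $U=\frac12x\cdot Kx$ in any dimension, $X$ is linear in the noise. Convex duality then shows that $s$ is the Legendre transform of $\int_0^\infty\lambda(e^{-Kt}p)\,dt$. Along the optimal path, $S=\nabla^2s$ obeys $\dot S=-S\nabla^2\lambda\,S+KS+SK$, so $\frac d{dt}\ln\det S=-\nabla\!\cdot\!(F+b)$. Therefore

$$A(X)=e^{\gamma(X)}\sqrt{Z(p)\det\nabla^2s(X)}. \tag{9}$$

Two checks are available at $d=2$, $K=1$, $D=0$.

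- For the RTP, $s=-\ln(1-X^2)$ and $A=2/(1-X^2)$. The leading term of Eq. (4) is $(1-X^2)^{1/\tau-1}/\pi\tau$, which is the exact SSD [2].
- For the ABP, $s=X^2+\frac78X^4+\dots$ [4], so $A=2(1+\frac52X^2+\dots)$. The coefficient $\frac52$ matches the expansion in Ref. [3], and it is beyond the reach of the exponent alone.

The geometric phase appears for a chiral ABP, with $L=\partial_\theta^2+\omega\partial_\theta$ and $v=(\cos\theta,\sin\theta)$. Take $D=0$ and $K={\rm diag}(\kappa_1,\kappa_2)$. Then $s$ and the square root in Eq. (9) are even in $X_2$, while $\gamma$ is odd. We find (see the SM)

$$\lim_{\tau\to0}\frac{P_{\rm st}(X_1,X_2)}{P_{\rm st}(X_1,-X_2)}=e^{2\gamma(X)},\qquad \gamma=4\omega\kappa_1\kappa_2\frac{\kappa_2-\kappa_1}{\kappa_1+\kappa_2}X_1X_2+O(|X|^4). \tag{10}$$

Parity breaking in elliptic traps was found in Ref. [12]. Equation (10) shows that in the tails it stays of order one as $\tau\to0$, and identifies it as a geometric phase. The chiralities $\pm\omega$ have the same free position distribution at all times, so that distribution cannot determine $A$ in general.

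Finally, finitely many interacting ABPs or RTPs are a special case of Eq. (1), provided that their total energy satisfies (U). An example is a trapped chain with quartic springs. Then $\lambda$ is a sum over particles and $Z$ is a product.

*Discussion* — Equations (4) and (5) replace the logarithmic estimate of Ref. [4] by a proved expansion with vanishing relative error, and they require no symmetry. The connection between free and trapped particles extends to the prefactor, up to the geometric phase.

The theorem does not cover unbounded propulsion, as in the active Ornstein-Uhlenbeck model, position-dependent noise, or traps with several wells. It is not uniform near singularities of $s$ or near the edge of the accessible region. We have not treated first-passage times.

## Supplemental Material

Below, $c$ and $C$ are positive constants independent of $\tau$, and $\tau$ is small. $B_\rho$ is the ball of radius $\rho$ about the origin. Statements about $\theta$ hold $\pi$-almost everywhere. We call $u$ a *subsolution* if $H(x,\nabla u)\le0$.

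Averaging the eigenvalue equation gives $\lambda_0=k\cdot\langle vl_k\rangle/\langle l_k\rangle$. Hence $\lambda(0)=0$, $\nabla\lambda(0)=0$, $\lambda(k)\le C|k|^2$ and $\Phi(z)\ge c|z|^2$. Also $l_0=r_0=1$. By analytic perturbation theory, $r_k$ and the reduced resolvent depend smoothly on $k$.

### The action

Since $\Phi(z)\ge p\cdot z-\lambda(p)$, any path from $y$ to $y'$ satisfies

$$\text{action}\ \ge\ u(y')-u(y) \tag{S1}$$

for every $C^1$ subsolution $u$ defined near the path.

Suppose the growth condition in (U) holds for $|x|\ge\rho_0$. Put $V=\epsilon_0[g_1(U)+g_2(|x|)]$, with $g_1$ and $g_2$ smooth and nondecreasing. We take $g_1(U)=U$ on $B_{\rho_0+1}$ and $g_1$ eventually constant. We take $g_2=0$ on $[0,\rho_0]$ and $g_2'=1$ beyond $\rho_0+1$.

Then $V\asymp\min(|x|^2,|x|)$, $F\cdot\nabla V<0$ for $x\ne0$, and $|\nabla V|^2\le C\epsilon_0|F\cdot\nabla V|$. For small $\epsilon_0$ and all $0<\epsilon\le1$,

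$$H(x,\epsilon\nabla V)+|\epsilon\nabla V|^2\le\tfrac\epsilon2F\cdot\nabla V. \tag{S2}$$

For $0\le\delta\le1$, define $\Phi_\delta$ and $s_\delta$ by replacing $\lambda$ with $\lambda+\delta|k|^2$. By (S1) and (S2), $s_\delta\ge V$.

Paths of bounded action therefore stay in a bounded set, and their controls $z=\dot x-F$ are bounded in $L^2$. A subsequence converges locally uniformly, and the action is lower semicontinuous by convexity. The limit path is uniformly continuous. It has $\int|\nabla U|^2dt<\infty$, because $\dot U\le\frac12(|z|^2-|\nabla U|^2)$. It thus starts at the origin.

It follows that optimal paths exist and that $s$ is lower semicontinuous. Since $\Phi_\delta\uparrow\Phi$, the same argument gives $s_\delta\uparrow s$ as $\delta\downarrow0$. For $\delta>0$, $\Phi_\delta$ is finite. Appending short straight segments to a path then shows that $s_\delta$ is locally Lipschitz and is a subsolution almost everywhere.

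### Regularity of $s$: proof of part (a)

We adapt an argument from optimal control theory [13].

**Lemma 1.** *Suppose $s(X)<\infty$, and a $C^2$ function $\varphi$ satisfies $\varphi\le s$ near $X$ with equality at $X$. Then the optimal path to $X$ is unique. Near its closure, $s$ is smooth and $H(x,\nabla s)=0$, and the path solves $\dot x=b(x)$.*

*Proof. Step 1.* Let $x(t)$ be optimal, with control $z$. Let $\dot p=\nabla^2U\,p$ with $p(0)=\nabla\varphi(X)$. The control locally minimizes the action minus $\varphi(x(0))$.

On a finite time interval, vary $z$ towards $z'=\nabla\lambda(p)$. Convexity gives

$$\int[\Phi(z')-\Phi(z)-p\cdot(z'-z)]\,dt\ge0 .$$

The integrand is negative unless $z=z'$. So $(x,p)$ solves Hamilton's equations with prescribed final data, and it is unique. This step uses only the differentiability of $\varphi$ at $X$.

Since $K>0$, we have $p\to0$ as $t\to-\infty$. The trajectory thus lies on the unstable manifold $\mathcal M$ of $(0,0)$, a smooth Lagrangian manifold in $\{H=0\}$. Linearization shows that its tangent plane at the origin is $p=S_0x$. Wherever $\mathcal M$ is locally a graph over $x$, it has the form $p=\nabla\tilde s$. Here $\tilde s$ is the action of its trajectories, so $\tilde s\ge s$.

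*Step 2.* Let $\Psi_t(y)$ be the position reached at time $0$ from $y$ at time $t$, using the same control $z$. The function $\varphi_t=\varphi\circ\Psi_t-\int_t^0\Phi(z)$ touches $s$ from below at $x(t)$.

As long as $\mathcal M$ is locally a graph along the trajectory, $S(t)=\nabla^2\tilde s(x(t))$ therefore satisfies $S(t)\ge\nabla^2\varphi_t(x(t))$. The Riccati equation

$$\dot S=-S\nabla^2\lambda\,S+S\nabla^2U+\nabla^2U\,S+\nabla^3U\cdot p$$

bounds $S$ from above on finite intervals. So $S$ cannot blow up, and $\mathcal M$ is locally a graph along the whole trajectory.

A nonconstant optimal path cannot meet itself or return to the origin, since a loop would have zero action and force $p\equiv0$. Hence $\tilde s$ is smooth and single-valued on a neighborhood $\mathcal N$ of the closed path.

*Step 3.* Let $Y_j\to Y$, with $Y$ on the closed path. The optimal path to $Y$ is unique by Steps 1 and 2, and $s(Y_j)\le\tilde s(Y_j)\to s(Y)$. By compactness, optimal paths $x_j$ to $Y_j$ converge to it locally uniformly.

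The convergence is uniform, because for $t\le t_0$ we have $V(x_j(t))\le s(x_j(t_0))\le\tilde s(x_j(t_0))$, which is small for early $t_0$ and large $j$. So $x_j$ eventually lies in $\mathcal N$, and (S1) gives $s(Y_j)\ge\tilde s(Y_j)$. Thus $s=\tilde s$ near $Y$. ∎

The lemma applies at the origin with $\varphi=0$, and on $\Omega$ with $\varphi=s$. If $s(X)<\infty$, it also applies at the minimizers of $s(x)+j|x-X|^2$, which tend to $X$ as $j\to\infty$. This proves density.

On $\mathcal O$, slow straight segments have bounded action per unit length, so $s$ is finite and locally Lipschitz. At a point of differentiability, Step 1 gives $z=\nabla\lambda(p)$ with $p(0)=\nabla s(X)$. For $-1\le t\le0$ the control thus stays in a compact set on which $\Phi$ is smooth, locally uniformly in $X$.

Adding $\pm(1+t)h$ to the path on this interval gives $s(X+h)+s(X-h)-2s(X)\le C|h|^2$ for small $h$. By continuity this holds at all $X\in\mathcal O$, so $s$ is locally semiconcave. By Alexandrov's theorem it has a second-order Taylor expansion almost everywhere, and Lemma 1 applies at those points. This proves part (a).

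### The expansion to all orders

Let $y_t$ be the flow of $-b$. It preserves $\Omega$ and converges to the origin. The definition of $S_0$ gives $\nabla b(0)=S_0^{-1}KS_0$. Consequently $\beta(0)=0$, and $y_t(x)$ decays exponentially with all its $x$-derivatives, locally uniformly.

Thus $A_0=A_0(0)\exp[-\int_0^\infty\beta(y_t)dt]$ is smooth. Moreover, if $g$ is smooth and $g(0)=0$, the equation $b\cdot\nabla A_j+\beta A_j=g$ has the smooth solutions

$$A_j=A_0\Big[{\rm const}+\int_0^\infty(g/A_0)(y_t)\,dt\Big].$$

Suppose $a_0,\dots,a_{j-1}$ are known and the $j$th equation in (6) is solvable. The reduced resolvent gives a smooth solution $a_j^\perp$, and we set $a_j=a_j^\perp+A_jr_p$. The next equation is solvable if $A_j$ obeys the transport equation above with $g=\langle l_p(D\Delta a_{j-1}-Ta_j^\perp)\rangle$.

To see that $g(0)=0$, apply $\mathcal L^\dagger$ to $e^{-s/\tau}(\sum_{i<j}\tau^ia_i+\tau^ja_j^\perp)$, cut off outside a small ball. Near the origin the result is

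$$e^{-s/\tau}\big[\tau^j(D\Delta a_{j-1}-Ta_j^\perp)+O(\tau^{j+1})\big].$$

Its total integral vanishes by conservation of probability. Laplace's method and $l_0=1$ then give $g(0)=0$.

We choose the free constants so that the series has unit mass to every order. Then $c_j=\langle a_j\rangle/\langle a_0\rangle$.

### Exponential weights and loss of memory

We use eigenfunction-corrected test functions, as is standard in large-deviation theory [14]. For a smooth $u$ with bounded gradient, put $W_u=e^{u/\tau}l_{\nabla u}$. Direct differentiation gives

$$\Big|\frac{\mathcal LW_u}{W_u}-\frac{H(x,\nabla u)}\tau\Big|\le C\big[(1+|F|)|\nabla^2u|+\tau(|\nabla^2u|^2+|\nabla^3u|)\big]. \tag{S3}$$

Suppose that $u$ is independent of $\tau$, that $u=\epsilon V+{\rm const}$ at large $|x|$, and that $H(x,\nabla u)<0$ for $|x|\ge\rho$. At large $|x|$, assumption (U) bounds the right side of (S3) by $C|F\cdot\nabla V|$. With (S2) this gives

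$$\mathcal LW_u\le-\frac c\tau W_u\ \text{ outside }B_\rho,\qquad\mathcal LW_u\le\frac C\tau W_u\ \text{ inside }B_\rho. \tag{S4}$$

**Lemma 2.** *Let $x_t^x$ and $x_t^0$ start at $x$ and $0$ and be driven by the same noise. Then*

$$\mathbb E|x_t^x-x_t^0|\le e^{C/\tau-ct}\,W_V(x,\theta). \tag{S5}$$

*There is a unique SSD, and $\mathbb E_{\rm st}W_V\le e^{C/\tau}$.*

*Proof.* The Jacobian of the flow obeys $|J_t|\le\exp\int_0^t\Lambda(x_{t'})dt'$, where $\Lambda\le C$ is the top eigenvalue of $-\nabla^2U$. Choose $\rho_1$ and $\kappa>0$ with $\Lambda\le-2\kappa$ on $B_{\rho_1}$. Put $u=\epsilon V-\inf_{|x|\ge\rho_1}\epsilon V$.

Then $W_u$ is exponentially small on a small ball $B_\rho$, and $W_u\ge c$ outside $B_{\rho_1}$. Applying (S4) separately in $B_\rho$, in $B_{\rho_1}\setminus B_\rho$ and outside $B_{\rho_1}$ gives

$$(\mathcal L+\Lambda+\kappa)(1+W_u)\le0 .$$

The associated supermartingale yields $\mathbb E|J_t|\le e^{-\kappa t}(1+W_u)$. Integrating along the segment from $0$ to $x$, with $\epsilon$ small enough, gives (S5).

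By (S4), $\mathcal LW_V\le-W_V+e^{C/\tau}$, so $\sup_t\mathbb EW_V(x^0_t,\theta_t)\le e^{C/\tau}$. By (S5), solutions started at the origin at time $-t$ then converge in $L^1$ as $t\to\infty$. The limit is stationary, and it obeys the moment bound by Fatou's lemma. Equation (S5) also gives uniqueness. ∎

### A weight adapted to the optimal paths

Fix a compact $Q\subset\Omega$ that contains a neighborhood of the origin. The union $\Gamma$ of the closed optimal paths ending in $Q$ is a compact subset of $\Omega$, invariant under $y_t$.

Choose a smooth cutoff $0\le\chi\le1$ with compact support $E\subset\Omega$, equal to $1$ near $\Gamma$. Let $E'$ be the closure of $\{x\in E:\chi<1\}$. It is disjoint from $\Gamma$.

**Lemma 3.** *There are constants $m,\eta>0$ and a positive function $W$ such that*

$$\mathcal LW\le C\ \text{ everywhere},\qquad W\ge c\tau^me^{s/\tau}\ \text{ on }\Gamma,$$

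$$W\le Ce^{s/\tau}\ \text{ on }E,\qquad W\le Ce^{(s-\eta)/\tau}\ \text{ on }E'.$$

*Proof. Step 1: a subsolution that equals $s$ on $\Gamma$.* Let $w\ge0$ be smooth and vanish exactly on $\Gamma$. Put $q(x)=\int_0^\infty e^tw(y_t(x))\,dt$. Orbits enter $\Gamma$ in locally bounded time, so $q$ is smooth on $\Omega$. It vanishes exactly on $\Gamma$, and $b\cdot\nabla q=q+w\ge q$.

Since $q$ is smooth and nonnegative, $|\nabla q|^2\le Cq$ on $E$. For $\psi=s-\epsilon q$ with $\epsilon$ small,

$$H(x,\nabla\psi)\le-\epsilon q+C\epsilon^2q\le0\quad\text{on }E .$$

Also $\psi\asymp|\nabla\psi|^2\asymp|x|^2$ on $E$, because $S_0>0$ and $\nabla s$ vanishes only at the origin. Choose $\eta>0$ so that $\psi\le s-3\eta$ on $E'$.

*Step 2: removing the growth caused by the error in (S3).* For $m\ge1$ put

$$u=\psi-m\tau\ln\Big(1+\frac{\psi}{2m\tau}\Big),\qquad\nabla u=(1-\vartheta)\nabla\psi,\qquad\vartheta=\frac{m\tau}{2m\tau+\psi}\le\frac12 .$$

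Using $|\nabla\psi|^2\le C\psi$, we get $|\nabla^2u|\le C$ and $|\nabla^3u|\le C\tau^{-1/2}$, uniformly in $m$. The right side of (S3) is thus at most a constant $C_1$ that is independent of $m$.

Strict convexity of $\lambda$ and $H(x,0)=0$ give $H(x,\nabla u)\le-c\vartheta\psi$. This is at most $-cm\tau/3$ where $\psi\ge m\tau$. Fix $m>3C_1/c$. Then $\mathcal LW_u\le0$ where $\psi\ge m\tau$. Elsewhere $W_u$ is bounded, so $\mathcal LW_u\le C$.

Including the cutoff, we obtain

$$\mathcal L(\chi W_u)\le C+Ce^{(s-3\eta)/\tau}\,\mathbf 1_{E'}. \tag{S6}$$

We also have $W_u\le Ce^{\psi/\tau}$ on $E$, and $W_u\ge c\tau^me^{s/\tau}$ on $\Gamma$.

*Step 3: absorbing the cutoff term.* Choose $B_\rho\subset\Gamma$ on which $s\le\eta/2$. By Dini's theorem, $s_\delta\to s$ uniformly on $E$.

The function $\min(s_\delta,1+\max_Es)$ is Lipschitz, constant outside a ball, and a subsolution almost everywhere. Let $\hat u$ be its mollification at scale $h$. Jensen's inequality gives $H(x,\nabla\hat u)\le Ch$.

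Put $\phi=(1-\epsilon')\hat u+\epsilon'V-\frac32\eta$, and choose $\delta$, $\epsilon'$ and $h$ small, in that order. Then

$$s-2\eta\le\phi\le s-\eta\quad\text{on }E .$$

By convexity and (S2), $H(x,\nabla\phi)<0$ for $|x|\ge\rho$. So (S4) applies to $W_\phi$, and $W_\phi$ is exponentially small on $B_\rho$.

On $E'$ we have $-\mathcal LW_\phi\ge ce^{(s-2\eta)/\tau}$, which dominates the last term in (S6). Hence $W=\chi W_u+W_\phi$ has all four properties. ∎

### Comparison with the true SSD: proof of part (b)

Write $(P,g)=\int\langle Pg\rangle dx$. For any $N$, define

$$\tilde P=\chi\,\tau^{-d/2}e^{-s/\tau}\sum_{j\le N}\tau^ja_j,\qquad R=\mathcal L^\dagger\tilde P .$$

By Eq. (6),

$$\|R(x,\cdot)\|_{L^2(\pi)}\le C\tau^{-d/2}e^{-s/\tau}(\tau^N\mathbf 1_E+\mathbf 1_{E'}).$$

Lemma 3 therefore gives $(|R|,1+W)\le C\tau^{N-d/2}$.

The marginal $\nu(\theta)=\int\tilde P\,dx$ satisfies $L^\dagger\nu=\tau\int R\,dx$ and $\langle\nu\rangle=1+O(\tau^{N+1})$. Zero is an isolated simple eigenvalue of $L^\dagger$, so $\|\nu-1\|_{L^2(\pi)}\le C\tau^{N-d/2}$.

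Let $f(x)$ be supported in $Q$, with $|f|\le\tau^me^{s/\tau}$ and Lipschitz constant at most $e^{C/\tau}$. Put $g_t(x,\theta)=\mathbb E_{x,\theta}f(x_t)$. Since $|f|\le CW$ and $\mathcal LW\le C$, we have $|g_t|\le C(W+t)$. Taking $t=\tau^{-2}$ gives

$$(\tilde P,g_t)-(\tilde P,f)=\int_0^t(R,g_{t'})\,dt'=O(\tau^{N-d/2-4}).$$

By Lemma 2, up to errors $O(e^{C/\tau-c/\tau^2})$,

$$(\tilde P,g_t)=\langle\nu\,g_t(0,\cdot)\rangle,\qquad \mathbb E_{\rm st}f=\mathbb E_{\rm st}g_t=\langle g_t(0,\cdot)\rangle .$$

Since $|g_t(0,\cdot)|\le C\tau^{-2}$, these two averages differ by $O(\tau^{N-d/2-2})$. Altogether,

$$|\mathbb E_{\rm st}f-(\tilde P,f)|\le C\tau^{N-d/2-4}. \tag{S7}$$

Now take $Q$ to be a neighborhood of the compact set of points $X$ under consideration. Let $0\le f_0\le1$ be supported within distance $3\tau$ of $X$, with Lipschitz constant polynomial in $1/\tau$. Applying (S7) to $f=c\tau^me^{s(X)/\tau}f_0$ gives

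$$|\mathbb E_{\rm st}f_0-(\tilde P,f_0)|\le C\tau^{N-m-4}\,\tau^{-d/2}e^{-s(X)/\tau}. \tag{S8}$$

Bound the indicator of the ball of radius $\tau^M$ from above and below by such functions, with transition layers of width $\tau^{M+n+1}$. Across the ball, $\langle\tilde P\rangle$ varies by a relative amount $O(\tau^{M-1})$. Because $m$ does not depend on $N$, we may take $N\ge Md+m+n+5$. This proves Eq. (4) for the mean density, for all $D\ge0$.

For $D>0$, put $y=(x-X)/\tau$. The position marginal solves $D\Delta_yP_{\rm st}=\nabla_y\cdot(\bar vP_{\rm st})$, where $\bar v=F+\mathbb E_{\rm st}[v\,|\,x]$ is locally bounded.

We use the following interior estimate [15]. A nonnegative solution of this equation on $B_2$ has a density whose $C^{1/2}(B_1)$ norm is at most $C$ times its mass on $B_2$. The constant depends only on $d$, $D$ and $\sup|\bar v|$.

By (S8), that mass is $O(\tau^{-d/2}e^{-s(X)/\tau})$. The point value and the mean density therefore differ by a relative amount $O(\tau^{(M-1)/2})$. Taking $M=2n+3$ completes the proof. ∎

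### The particular models

For finite irreducible chains, the spectral conditions in (N) follow from the Perron-Frobenius theorem. For ABPs they follow from the Krein-Rutman theorem and elliptic regularity.

For the RTP in $d=2,3$, $Lf=\langle f\rangle-f$. Here $l_k=r_k\propto(a-k\cdot v)^{-1}$, where $a=1+\lambda_0$ solves $\langle(a-k\cdot v)^{-1}\rangle=1$. A solution $a>|k|$ exists, because this average diverges as $a\downarrow|k|$. The eigenvalue is thus separated from the essential spectrum.

In all these cases, the second derivative of $\lambda_0$ in a direction $e$ is twice the Dirichlet form of the tilted process, evaluated on $\partial_e\ln l_k$. It is positive unless $e\cdot v$ is constant.

For the reversible models, $Z=\langle l_k\rangle^2/\langle l_k^2\rangle$, which gives the RTP and ABP entries of Table I. Their operators are self-adjoint with an isolated top eigenvalue, so (N) also holds for independent copies.

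For the PRW, the state consists of the direction $\sigma=\pm1$ and the age $a\in[0,1)$ of the current run. The generator is $\partial_a$, with $f(\sigma,1)=\frac12\sum_\pm f(\pm,0)$. Its tilted eigenvalues solve $e^{\lambda_0}=\cosh k$ and are simple and isolated. We have $r_k=e^{(k\sigma-\lambda_0)a}$, and $l_k$ follows from the involution $a\to1-a$. Averaging gives $\langle r_k\rangle=k\tanh k/(k^2-\lambda_0^2)$.

For the chiral ABP, $\lambda$ and $Z$ depend only on $|k|$. Reflection in the direction of $k$ exchanges $l_k$ and $r_k$, so $\mathcal A$ is azimuthal. With $\tan\alpha=\omega$, first-order perturbation theory gives

$$l_k\simeq1+\cos\alpha\;k\cdot v(\theta+\alpha),\qquad r_k\simeq1+\cos\alpha\;k\cdot v(\theta-\alpha),\qquad\lambda\simeq\frac{|k|^2}{2(1+\omega^2)} .$$

Hence

$$\mathcal A\cdot dk=\Big[\frac{\omega}{(1+\omega^2)^2}+O(|k|^2)\Big](k_1dk_2-k_2dk_1).$$

Along the optimal path $p_i(t)=p_ie^{\kappa_it}$, with $p_i=2\kappa_i(1+\omega^2)X_i+O(|X|^3)$. So

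$$\int(p_1dp_2-p_2dp_1)=p_1p_2\,\frac{\kappa_2-\kappa_1}{\kappa_1+\kappa_2},$$

which gives Eq. (10).
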